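\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\pr{\mathbb P}
\newcommand\Erw{\mathbb E}
\newcommand\Po{\mathrm{Po}}
\newcommand\cH{\mathcal H}
\newcommand\cC{\mathcal C}
\newcommand\cS{\mathcal S}
\newcommand\hknm{H_k(n,m)}

\begin{document}

\title{The number of 2-colourings of a random hypergraph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rassmann found the limit law of $\ln Z-\ln\Erw[Z]$, where $Z$ counts the 2-colourings of a random $k$-uniform hypergraph with $n$ vertices and $m\sim rn$ edges, for all $k\ge3$ and $r\le 2^{k-1}\ln2-2$. We give a short, self-contained proof that covers a slightly larger range. Two elementary inequalities allow us to read off the second moment of $Z$ from the central limit theorem, so that $Z$ need not be truncated or decomposed.
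\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $\hknm$ be drawn uniformly from the $k$-uniform hypergraphs with vertex set $[n]=\{1,\ldots,n\}$ and $m$ edges. A \emph{2-colouring} of a hypergraph $H$ is a map $\sigma:[n]\to\{\pm1\}$ under which every edge is \emph{bichromatic}, that is, contains both colours. We write $Z(H)$ for the number of such maps.

Achlioptas and Moore \cite{AM02,AM06} used the second moment of $Z$ to locate the 2-colourability threshold at $m/n=2^{k-1}\ln2-O(1)$. Rassmann \cite{Rassmann} showed that up to a density within an additive constant of this threshold, $\ln Z-\ln\Erw[Z]$ converges in distribution, the limit being governed by the short cycles of the hypergraph. She deduced that the random colouring model is contiguous with respect to the planted model.

For a limit law the second moment has to be known up to a factor $1+o(1)$. In \cite{Rassmann} this precision is reached only for the colourings whose colour classes have sizes in a narrow window, and the windows then have to be put back together. The purpose of this paper is to show that the second moment of $Z$ itself can be found in about a page.

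\subsection{Results}
For $k\ge3$ put
\begin{equation}\label{eq_rk}
T=2^{k-2},\qquad a=\sum_{j=2,4,\ldots,T}\frac1{j(j-1)},\qquad r_k=(2^{k-1}-1)\,a .
\end{equation}

\begin{theorem}\label{Thm_main}
Let $k\ge3$ and suppose that $km/n\to d$, where $0<d/k<r_k$. For $l\ge1$ set
$$\lambda_l=\frac{[d(k-1)]^l}{2l},\qquad \delta_l=\frac{(-1)^l}{(2^{k-1}-1)^l},$$
and let $X_1,X_2,\ldots$ be independent Poisson variables with means $\lambda_1,\lambda_2,\ldots$. Then the series
$$W=\sum_{l\ge2}\bigl(X_l\ln(1+\delta_l)-\lambda_l\delta_l\bigr)$$
converges almost surely, $\Erw|W|<\infty$, and $\ln Z(\hknm)-\ln\Erw[Z(\hknm)]\to W$ in distribution.
\end{theorem}

Extended over all positive even $j$, the sum defining $a$ equals $\ln 2$. Hence
\begin{equation}\label{eq_tail}
\ln2-a<\sum_{j=T+2,T+4,\ldots}\frac1{j(j-2)}=2^{1-k},\qquad\text{and so}\qquad r_k>2^{k-1}\ln2-1-\ln2>2^{k-1}\ln2-2 .
\end{equation}
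Thus Theorem~\ref{Thm_main} contains the main theorem of \cite{Rassmann}, where $m=\lceil dn/k\rceil$ and $d/k\le2^{k-1}\ln2-2$.

\begin{remark}
We have $r_3=3/2$ and $r_4=49/12$. For $k=3,4$ the condition $d/k<r_k$ is therefore equivalent to $\sum_l\lambda_l\delta_l^2<\infty$. This is the Kesten--Stigum bound, which for these two values of $k$ is also the condensation threshold \cite{Gu}. We make no claim that $r_k$ is optimal for $k\ge5$.
\end{remark}

\subsection{Discussion and further related work}
Like \cite{Rassmann}, we attribute the variance of $Z$ to short cycles. This is the small subgraph conditioning method of Robinson and Wormald \cite{RW}, and the limiting argument in Section~\ref{Sec_outline} is a version of Janson's \cite{Janson}. What changes is the work needed to apply the method.

The main point is a pointwise bound. Suitably normalised, the probability that two maps $\sigma,\tau$ are both 2-colourings is at most $\exp[\beta nI(z)]$, where $\beta<1$, $z$ is their overlap and $I$ is the rate function of the simple random walk (Lemmas~\ref{Lem_overlap} and~\ref{Lem_entropy}). The bound holds however unbalanced $\sigma$ and $\tau$ are, and it justifies passing to the Gaussian limit under the expectation. This removes from the proof in \cite{Rassmann} the restriction to balanced colourings, the division into windows, the two additional limits that these require and the variance analysis that recombines the windows. It also replaces all uses of Stirling's formula and Gaussian summation, and the maximisation of the second moment exponent, which \cite{Rassmann} imports from earlier work. Furthermore, we let edges repeat vertices until the last step. The edge probabilities are then polynomials without $1/n$ corrections, and one count gives the law of the short cycles both with and without a planted colouring.

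Several of these ideas have a history. Mossel, Neeman and Sly \cite{MNS} computed a second moment for the stochastic block model from the central limit theorem and uniform integrability; see also \cite{BMNN}. The reduction from three overlap variables to one by convexity goes back to Achlioptas and Moore \cite{AM02}, and Lemma~\ref{Lem_overlap} is an explicit form of it. Admitting loops and conditioning them away is customary for the configuration model \cite{Janson}. We have not seen Lemma~\ref{Lem_entropy} before. Its proof is modelled on the sign change criteria of Karlin and Novikoff \cite{KN}, and van de Graaf \cite{vdG} applies Descartes' rule to the entropy series in order to prove different inequalities.

Related work on graph colourings \cite{BCE} and on hypergraph colourings with at least three colours \cite{AG} also restricts to balanced colourings. Coja-Oghlan, Kapetanopoulos and M\"uller \cite{CKM} obtain limit laws up to the condensation threshold for a broad class of constraint satisfaction problems. Their results are far more general than ours and their proofs are much longer. We use none of them.

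\subsection{Preliminaries and notation}
Throughout, $k\geq 3$ and $d>0$ are fixed, $km/n\to d$, and limits refer to $n\to\infty$ unless stated otherwise. We set $\ln0=-\infty$ and write $(x)_h=x(x-1)\cdots(x-h+1)$. \emph{The summation index $j$ always runs over positive even integers.} Let
$$p=1-2^{1-k},\qquad \theta=\frac1{2^{k-1}-1},\qquad\text{so that}\qquad \frac1p=2^{k-1}\theta=1+\theta,\qquad\delta_l=(-\theta)^l .$$
For $|z|\le1$ define
$$g(z)=\frac{(1+z)^k+(1-z)^k}2-1=\sum_j\binom kjz^j,\qquad
I(z)=\frac{1+z}2\ln(1+z)+\frac{1-z}2\ln(1-z)=\sum_j\frac{z^j}{j(j-1)}.$$
Note that $0\le g(z)\le g(1)=1/\theta$. For $\sigma:[n]\to\{\pm1\}$ let $x(\sigma)=\frac1n\sum_v\sigma(v)$. The letters $\xi,\xi_1,\xi_2,\xi_3$ denote independent standard normal variables.

We work with the random hypergraph $\cH$ whose edges $e_1,\ldots,e_m$ are independent and uniform in $[n]^k$. Equivalently, each edge has $k$ \emph{slots}, and each of the $km$ slots receives an independent uniform vertex.

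Apart from the central limit theorem and the basic properties of weak convergence, we use three textbook facts.
\begin{itemize}
\item \emph{The Chernoff bound.} If $z$ is the average of $n$ independent uniform signs, then $\pr[|z|\ge t]\le2e^{-nI(t)}$ for $0\le t\le1$. Equivalently, $\pr[nI(z)\ge u]\le2e^{-u}$ for all $u\ge0$.
\item \emph{The method of moments} \cite[Theorem~1.23]{Bollobas}. If non-negative integer random variables $C_{1,n},\ldots,C_{L,n}$ satisfy $\Erw\prod_l(C_{l,n})_{h_l}\to\prod_l\mu_l^{h_l}$ for all integers $h_1,\ldots,h_L\ge0$, then they converge jointly to independent Poisson variables with means $\mu_1,\ldots,\mu_L$.
\item \emph{Descartes' rule of signs.} The number of positive roots of a non-zero real polynomial is at most the number of sign changes in the sequence of its non-zero coefficients.
\end{itemize}

\section{Outline of the proof}\label{Sec_outline}

We begin with the first moment, which is computed in Section~\ref{Sec_first}.

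\begin{proposition}\label{Prop_first}
We have $\Erw[Z(\cH)]\sim2^np^m\,\Erw\exp[-\lambda_1\theta\xi^2]$.
\end{proposition}

Let $Y_n=Z(\cH)/\Erw[Z(\cH)]$. To define cycles of length $l\ge1$, choose a sequence of $l$ distinct edge indices and two distinct slots $s_i,s_i'$ in the $i$th chosen edge. The set of pairs
$$\bigl\{\{s_1',s_2\},\{s_2',s_3\},\ldots,\{s_l',s_1\}\bigr\}$$
is called an \emph{$l$-pattern}. It \emph{occurs} if the two slots of each pair receive the same vertex. Let $C_{l,n}$ be the number of $l$-patterns that occur in $\cH$. In particular, $C_{1,n}=0$ if and only if no edge repeats a vertex. Section~\ref{Sec_cycles} establishes the following.

\begin{proposition}\label{Prop_cycles}
Fix integers $c_1,\ldots,c_L\ge0$ and let $\cC$ be the event that $C_{l,n}=c_l$ for all $l\le L$. Then
$$\pr[\cC]\to\prod_{l=1}^L\pr[\Po(\lambda_l)=c_l]\qquad\text{and}\qquad
\Erw[Y_n\mathbf 1_{\cC}]\to\prod_{l=1}^L\pr[\Po(\lambda_l(1+\delta_l))=c_l].$$
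\end{proposition}

The bound on the density enters only through the next statement, which we prove in Section~\ref{Sec_second}.

\begin{proposition}\label{Prop_second}
If $d/k<r_k$, then $\sum_{l\ge1}\lambda_l\delta_l^2<\infty$ and $\Erw[Y_n^2]\to\exp\bigl[\sum_{l\ge1}\lambda_l\delta_l^2\bigr]$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
The terms of $W$ are independent. Since $|\delta_l|\le1/3$, the $l$th term has mean $\lambda_l(\ln(1+\delta_l)-\delta_l)=O(\lambda_l\delta_l^2)$ and variance $\lambda_l\ln^2(1+\delta_l)=O(\lambda_l\delta_l^2)$, uniformly in $l$. By Proposition~\ref{Prop_second} the series converges almost surely and in $L^2$. In particular, $\Erw|W|<\infty$. Put
$$V_L=\sum_{l=1}^L\bigl(X_l\ln(1+\delta_l)-\lambda_l\delta_l\bigr).$$
The Poisson generating function gives $\Erw[e^{2V_L}]=\exp[\sum_{l\le L}\lambda_l\delta_l^2]$.

Each coordinate of $(Y_n,C_{1,n},C_{2,n},\ldots)$ is tight. Hence every subsequence has a further subsequence along which this vector converges in distribution, in the product topology. By Proposition~\ref{Prop_cycles} we may write the limit as $(Y,X_1,X_2,\ldots)$. The $Y_n$ are bounded in $L^2$ and thus uniformly integrable, so $\Erw[Y_n\mathbf 1_\cC]$ converges along the subsequence to $\Erw[Y\mathbf 1\{X_l=c_l\text{ for all }l\le L\}]$. Dividing the two limits in Proposition~\ref{Prop_cycles}, we find
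$$\Erw[Y\mid X_1,\ldots,X_L]=\prod_{l=1}^L(1+\delta_l)^{X_l}e^{-\lambda_l\delta_l}=e^{V_L}.$$
By Fatou's lemma and Proposition~\ref{Prop_second}, it follows that
$$\Erw\bigl[(Y-e^{V_L})^2\bigr]=\Erw[Y^2]-\Erw[e^{2V_L}]\le\exp\Bigl[\sum_{l\ge1}\lambda_l\delta_l^2\Bigr]-\exp\Bigl[\sum_{l=1}^L\lambda_l\delta_l^2\Bigr],$$
which tends to $0$ as $L\to\infty$. Therefore $Y=e^{V_1+W}$ almost surely. As the subsequence was arbitrary,
\begin{equation}\label{eq_joint}
(Y_n,C_{1,n})\to(e^{V_1+W},X_1)\qquad\text{in distribution.}
\end{equation}

It remains to pass to $\hknm$. Let $\cS$ be the event that $C_{1,n}=0$ and that no two edges have the same vertex set. Given $\cS$, the hypergraph $\cH$ is distributed as $\hknm$. The event $\cS$ differs from $\{C_{1,n}=0\}$ by an event of probability at most $m^2k!/n^k=o(1)$, and $\pr[C_{1,n}=0]\to e^{-\lambda_1}>0$. Since $W$ is independent of $X_1$, we conclude from \eqref{eq_joint} that, given $\cS$, the variable $Y_n$ converges in distribution to $e^{-\lambda_1\delta_1+W}$. Moreover, uniform integrability and Proposition~\ref{Prop_cycles} with $L=1$ and $c_1=0$ yield $\Erw[Y_n\mid\cS]\to e^{-\lambda_1\delta_1}$. Now $Z(\hknm)/\Erw[Z(\hknm)]$ has the law of $Y_n/\Erw[Y_n\mid\cS]$ given $\cS$, so it converges in distribution to $e^W$. As $e^W>0$ almost surely, we may take logarithms.
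\end{proof}

\section{The first moment calculation}\label{Sec_first}

\begin{proof}[Proof of Proposition~\ref{Prop_first}]
If $x=x(\sigma)$, then a uniform $e\in[n]^k$ is monochromatic under $\sigma$ with probability
\begin{equation}\label{eq_mono}
\Bigl(\frac{1+x}2\Bigr)^k+\Bigl(\frac{1-x}2\Bigr)^k=2^{1-k}(1+g(x)).
\end{equation}
It is therefore bichromatic with probability $p(1-\theta g(x))\le p$. Choosing $\sigma$ uniformly at random, we obtain
$$\Erw[Z(\cH)]=2^np^m\,\Erw\bigl[(1-\theta g(x))^m\bigr].$$
We have $g(x)=\binom k2x^2+O(x^4)$ and $\binom k2m/n\to\lambda_1$, while $\sqrt n\,x\to\xi$ in distribution. Hence $(1-\theta g(x))^m$ converges in distribution to $\exp[-\lambda_1\theta\xi^2]$. These variables lie in $[0,1]$, so their expectations converge too.
\end{proof}

\section{Counting short cycles}\label{Sec_cycles}

Let $\pr_\sigma$ be the law of $\cH$ conditioned on $\sigma$ being a 2-colouring. Under $\pr_\sigma$ the edges are still independent, and each is uniform among the bichromatic $k$-tuples.

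\begin{lemma}\label{Lem_cycles}
Fix $L$. Under $\pr$, the variables $C_{1,n},\ldots,C_{L,n}$ converge jointly to independent Poisson variables with means $\mu_l=\lambda_l$. For any sequence $\sigma=\sigma_n$ with $x(\sigma)\to0$, the same holds under $\pr_\sigma$ with means $\mu_l=\lambda_l(1+\delta_l)$.
\end{lemma}

\begin{proof}
An $l$-pattern arises from exactly $2l$ of the choices in its definition, one for each of its slots in the role of $s_1$. So the number of $l$-patterns is $(m)_l[k(k-1)]^l/(2l)\sim\lambda_ln^l$. Under $\pr$, each of them occurs with probability $n^{-l}$.

Now consider $\pr_\sigma$. A uniform edge with prescribed vertices $u,v$ in two of its slots is bichromatic with probability $1=p(1+\theta)$ if $\sigma(u)\ne\sigma(v)$, and with probability $1-2^{2-k}+o(1)=p(1-\theta)+o(1)$ otherwise. Thus, under $\pr_\sigma$, two given slots of an edge receive $u$ and $v$ with probability $n^{-2}(1-\theta\sigma(u)\sigma(v)+o(1))$, uniformly in $u,v$. With $v_{l+1}=v_1$, a given $l$-pattern therefore occurs with probability
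$$n^{-2l}\sum_{v_1,\ldots,v_l\in[n]}\ \prod_{i=1}^l\bigl(1-\theta\sigma(v_i)\sigma(v_{i+1})+o(1)\bigr)=n^{-l}\bigl(1+(-\theta)^l+o(1)\bigr).$$
Indeed, when $\prod_i(1-\theta\sigma(v_i)\sigma(v_{i+1}))$ is expanded, every term other than $1$ and $(-\theta)^l$ contains some $\sigma(v_i)$ exactly once, and averaging over $v_i$ produces a factor $x(\sigma)=o(1)$.

Under either measure, $\Erw\prod_l(C_{l,n})_{h_l}$ is a sum over ordered lists of distinct patterns, $h_l$ of them of length $l$, of the probability that all patterns in the list occur. There are $(1+o(1))\prod_l(\lambda_ln^l)^{h_l}$ lists in which no two patterns share an edge. The patterns of such a list occur independently, so these lists contribute $\prod_l\mu_l^{h_l}+o(1)$.

Take any other list, and suppose that it involves $t$ edges and $s$ slots, so that $s\ge2t$. Its pairs form a graph on these $s$ slots without isolated vertices, which thus has $\kappa\le s/2$ components. Under $\pr$, all patterns of the list occur with probability $n^{-(s-\kappa)}$, and $s-\kappa\ge s/2\ge t$. If $s-\kappa=t$, then each of the $t$ edges has exactly two slots in use and each of these has exactly one partner. A pattern could then be traced out from any one of its edges, and two patterns sharing an edge would be equal. Hence $s-\kappa\ge t+1$.

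Under $\pr_\sigma$ the probability is at most $2^t$ times larger for large $n$, since each of the $t$ edges is conditioned on an event of probability $p+o(1)>1/2$. As $t\le\sum_llh_l$ and only $O(n^t)$ lists involve $t$ edges, the remaining lists contribute $O(1/n)$ under both measures. The method of moments completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_cycles}]
The first limit is part of Lemma~\ref{Lem_cycles}. For the second, write
$$\Erw[Y_n\mathbf 1_\cC]=\sum_\sigma w_\sigma\pr_\sigma[\cC],\qquad w_\sigma=\frac{\pr[\sigma\text{ is a 2-colouring of }\cH]}{\Erw[Z(\cH)]},$$
where terms with $w_\sigma=0$ are omitted. The weights $w_\sigma$ sum to $1$, and $w_\sigma\le p^m/\Erw[Z(\cH)]=O(2^{-n})$ by Proposition~\ref{Prop_first}. By Chebyshev's inequality, the maps with $|x(\sigma)|>n^{-1/4}$ thus have total weight $o(1)$. Over the other maps, $\pr_\sigma[\cC]$ converges uniformly to the claimed limit, because Lemma~\ref{Lem_cycles} applies to every sequence of them.
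\end{proof}

\section{The second moment calculation}\label{Sec_second}

\subsection{The overlap}
For $\sigma,\tau:[n]\to\{\pm1\}$ let $x=x(\sigma)$, $y=x(\tau)$, and let $z=x(\sigma\tau)$ be their \emph{overlap}. Define $\Phi=\Phi(\sigma,\tau)\ge0$ by letting $p^2\Phi$ be the probability that a uniform $e\in[n]^k$ is bichromatic under both maps.

\begin{lemma}\label{Lem_overlap}
For all $\sigma,\tau$ we have
\begin{align}
\Phi&\le1+\theta^2g(z),\label{eq_dom}\\
\Phi&=1+\binom k2\bigl(\theta^2z^2-\theta x^2-\theta y^2\bigr)+O\bigl(|x|^3+|y|^3+|z|^3\bigr).\label{eq_local}
\end{align}
\end{lemma}

\begin{proof}
The four colour classes of the pair $(\sigma,\tau)$ have densities $(1+z\pm(x+y))/4$ and $(1-z\pm(x-y))/4$. The probability that $e$ is monochromatic under both maps is the sum of their $k$th powers. By the binomial theorem this equals $4^{1-k}(1+g(z)+R)$, where
$$R=\frac12\sum_{j\le k}\binom kj\Bigl[(1+z)^{k-j}(x+y)^j+(1-z)^{k-j}(x-y)^j\Bigr].$$
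By \eqref{eq_mono} and inclusion--exclusion, $p^2\Phi=1-2^{1-k}(2+g(x)+g(y))+4^{1-k}(1+g(z)+R)$. In other words,
$$\Phi=1+\theta^2g(z)+\theta^2\bigl[R-2^{k-1}(g(x)+g(y))\bigr].$$
Now $0\le1\pm z\le2$, and $0\le(x\pm y)^j\le2^{j-1}(x^j+y^j)$ by convexity, as $j$ is even. Hence $R\le2^{k-1}(g(x)+g(y))$, which is \eqref{eq_dom}. The terms of degree at most two in $R$ are $\binom k2(x^2+y^2)$, and $\theta^2(1-2^{k-1})=-\theta$. This gives \eqref{eq_local}.
\end{proof}

\subsection{An entropy bound}
Next we compare the right-hand side of \eqref{eq_dom} with the rate function.

\begin{lemma}\label{Lem_entropy}
For all $|z|\le1$ we have $r_k\theta^2g(z)\le I(z)$.
\end{lemma}

\begin{proof}
Recall $T$ and $a=\theta r_k$ from \eqref{eq_rk}. The series for $I$ has non-negative terms, so it suffices to show that the even polynomial
$$F(z)=\sum_{j\le T}\frac{z^j}{j(j-1)}-a\theta g(z)$$
is non-negative on $[0,1]$. The choice of $a$ ensures that $F(1)=0$. For $k=3$ we have $a\theta g(z)=z^2/2$, and for $k=4$ we have $a\theta g(z)=z^2/2+z^4/12$. In both cases $F$ vanishes identically.

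Let $k\ge5$. Then $T>k$, so the leading coefficient of $F$ is positive. For even $j$ with $2\le j\le T$, the coefficient of $z^j$ is
$$\frac1{j(j-1)}\Bigl[1-a\theta k(k-1)\binom{k-2}{j-2}\Bigr].$$
Binomial coefficients are unimodal, so the even $j$ for which this is negative are consecutive. By Descartes' rule, $F$ has at most two positive roots.

We claim that $F'(1)<0$. Granting this, $F$ is negative just to the right of $1$ and thus has a root in $(1,\infty)$. Together with the root at $1$, this leaves no root in $(0,1)$. As $F$ is positive just to the left of $1$, it is positive on all of $(0,1)$, as required.

To prove the claim, we use $1/i\le\frac12\int_{i-1}^{i+1}dt/t$ for odd $i\geq 9$ and get
$$\sum_{j\le T}\frac1{j-1}\le1+\frac13+\frac15+\frac17+\frac12\ln\frac T8=\frac{176}{105}+\frac{k-5}2\ln2 .$$
On the other hand, $g'(1)=k2^{k-2}$, so \eqref{eq_tail} and $k\theta\le1/3$ give
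$$a\theta g'(1)=\frac k2(1+\theta)a>\frac k2\bigl(\ln2-\theta(1-\ln2)\bigr)\ge\frac k2\ln2-\frac{1-\ln2}6 .$$
Subtracting, we obtain $F'(1)<\frac{129}{70}-\frac83\ln2<1.843-1.848<0$.
\end{proof}

\subsection{The leading constant}

\begin{proof}[Proof of Proposition~\ref{Prop_second}]
Letting $z\to0$ in Lemma~\ref{Lem_entropy} shows that $r_k\theta^2k(k-1)\le1$. Since $d/k<r_k$, we have $2\lambda_1\theta^2=d(k-1)\theta^2<1$. Consequently,
\begin{equation}\label{eq_gauss}
\exp\Bigl[\sum_{l\ge1}\lambda_l\delta_l^2\Bigr]=\exp\Bigl[\sum_{l\ge1}\frac{(2\lambda_1\theta^2)^l}{2l}\Bigr]=(1-2\lambda_1\theta^2)^{-1/2}=\Erw\exp[\lambda_1\theta^2\xi^2]<\infty .
\end{equation}

Let $\sigma,\tau$ be independent and uniform, so that $\Erw[Z(\cH)^2]=4^np^{2m}\,\Erw[\Phi^m]$. The vectors $(\sigma(v),\tau(v),\sigma(v)\tau(v))$, $v\in[n]$, are independent and identically distributed, with mean zero and identity covariance matrix. By the central limit theorem, $\sqrt n\,(x,y,z)\to(\xi_1,\xi_2,\xi_3)$ in distribution. Hence \eqref{eq_local} implies that
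\begin{equation}\label{eq_limit}
\Phi^m\to\exp\bigl[\lambda_1(\theta^2\xi_3^2-\theta\xi_1^2-\theta\xi_2^2)\bigr]\qquad\text{in distribution.}
\end{equation}
Fix $\beta$ with $d/(kr_k)<\beta<1$. For large $n$ we have $m\le\beta r_kn$, so \eqref{eq_dom} and Lemma~\ref{Lem_entropy} yield
$$0\le\Phi^m\le\exp[m\theta^2g(z)]\le\exp[\beta nI(z)].$$
As $z$ is an average of $n$ independent uniform signs, the Chernoff bound gives $\pr[\Phi^m\ge t]\le2t^{-1/\beta}$ for all $t\ge1$. Since $1/\beta>1$, the variables $\Phi^m$ are uniformly integrable, and we may take expectations in \eqref{eq_limit}:
$$\Erw[Z(\cH)^2]\sim4^np^{2m}\bigl(\Erw\exp[-\lambda_1\theta\xi^2]\bigr)^2\,\Erw\exp[\lambda_1\theta^2\xi^2].$$
By Proposition~\ref{Prop_first}, the right-hand side is asymptotic to $\Erw[Z(\cH)]^2\,\Erw\exp[\lambda_1\theta^2\xi^2]$. The assertion now follows from \eqref{eq_gauss}.
\end{proof}

\end{document}
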